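\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\tf}{\textsc{f}}

\begin{document}

\title[A short proof for the disordered wetting transition]
{Critical behavior of the disordered wetting model in dimension three or larger: a short proof}
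\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattice Gaussian free field on $\bbZ^d$, $d\ge 3$, above a soft or hard wall, with
a random reward for visiting a strip adjacent to the wall. Giacomin and Lacoin proved that the
quenched and annealed critical points of this model agree and that, at distance $h$ above the
critical point, the free energy is $\exp(-(\gs_d^2/2+o(1))(\log h)^2)$, where $\gs_d^2$ is the
variance of the free field. We give a short proof of their theorem under the same hypotheses.
For the lower bound we integrate out a white noise contained in the field and then apply
Jensen's inequality. This leaves a one site computation that covers the hard wall and the
disorder at once. The upper bound follows from Jensen's inequality and a comparison of
conditional densities at one site.
\end{abstract}

\maketitle

\section{Introduction}

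This note concerns the wetting transition of the harmonic crystal, or lattice Gaussian free
field (LGFF), over a disordered substrate. The interface is subject to two opposing forces:
a wall pushes it upward, and a pinning potential attracts it to a strip just above the wall.
The earlier results that matter here are the following.

\begin{itemize}
\item Without pinning, the wall drives the interface to a height that diverges with the size of
the system \cite{cf:LM,cf:BDZ}.
\item For $d\ge 3$ every positive homogeneous reward localizes the interface. This is due to
Bolthausen, Deuschel and Zeitouni \cite{cf:BDZwetting}; see \cite{cf:CMnote} for a correction in
the case of a square well potential. For $d=2$ a small reward is not enough \cite{cf:CV}.
\item For $d\ge 3$, Giacomin and Lacoin \cite{cf:GLwet} found the critical point of the
disordered model and the leading order of the logarithm of its free energy. The transition has
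infinite order and disorder does not affect it. In the absence of a wall, disorder does change
the critical behavior \cite{cf:GL,cf:GLcrit}.
\end{itemize}

Our purpose is to give a simpler proof of the main theorem of \cite{cf:GLwet}. Most of the work
in that paper goes into the lower bound on the free energy. It uses super-additivity with random
boundary conditions, a bound on the contribution of atypical boundary values, a second moment
estimate for configurations with at most one contact, a truncation of the disorder, and a
comparison between soft and hard walls. We replace these five steps by one inequality,
Lemma~\ref{th:onesite}, and a one dimensional Gaussian estimate. We also shorten the upper bound.
No result of \cite{cf:GLwet} is used, and all we need about the LGFF is listed in
Section~\ref{sec:model}. The second theorem of \cite{cf:GLwet}, on infinite volume limits, is
not discussed here.

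\section{Model and results}

\subsection{The field, the wall and the disorder}
\label{sec:model}

Fix $d\ge 3$. For a finite set $V\subset\bbZ^d$ let $A_V$ be the symmetric matrix on $V$ such that
\begin{equation}
\label{eq:A}
\langle \phi, A_V\phi\rangle \,=\, \sum_{\{x,y\}:\, x\sim y}(\phi_x-\phi_y)^2 ,
\end{equation}
where the sum is over the edges of $\bbZ^d$ and $\phi\in\bbR^V$ is extended by zero. The LGFF in
$V$ with zero boundary conditions is the centered Gaussian vector with covariance
$G_V:=A_V^{-1}$. We write $\bP_N$ for its law when $V=V_N:=\{1,\dots,N-1\}^d$, and we set
$B_L:=\{-L,\dots,L\}^d$. We use three standard facts (see \cite[Ch.~8]{cf:FV} for the last two).

\begin{itemize}
\item[(G1)] $0<A_V\le 4d\, I$ as quadratic forms. This is read off from \eqref{eq:A}.
\item[(G2)] If $B\subset V$ then, given the field outside $B$, the field in $B$ is Gaussian with
covariance $G_B$.
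\item[(G3)] $G_V(x,x)$ is non decreasing in $V$, and $v_L:=G_{B_L}(0,0)$ increases to a finite
limit $\gs_d^2$, the variance of the infinite volume LGFF. In particular
$G_V(x,x)\in[\frac1{2d},\gs_d^2]$, and $G_V(x,x)\ge v_L$ if $x+B_L\subset V$.
\end{itemize}

For fixed $L$ we have $x+B_L\subset V_N$ for all but $O(N^{d-1})$ sites $x\in V_N$.
Throughout, $\cN$ is a standard Gaussian variable. The Gaussian density $g$ with mean $m$ and
variance $v$ satisfies
\begin{equation}
\label{eq:ratio}
g(t-1)\,=\,g(t)\, e^{(t-m-1/2)/v}.
\end{equation}

The disorder $\{\go_x\}_{x\in\bbZ^d}$ is an IID family with law $\bbP$, independent of the field,
centered and of unit variance. We set $\gl(\gb):=\log\bbE e^{\gb\go_0}$ and assume that the
interval $I_\bbP:=\{\gb:\gl(\gb)<\infty\}$ contains a neighborhood of $0$. For $\gb\in I_\bbP$ let
$\xi_x:=e^{\gb\go_x-\gl(\gb)}$ and $\xi:=\xi_0$, so that $\bbE\xi=1$. Given $h\in\bbR$ and
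$K\in(0,\infty]$, the weight of site $x$ and the partition function are
\begin{equation}
\label{eq:Z}
w_x(t)\,:=\,
\begin{cases}
e^{-K} & \text{if } t<0,\\
e^h\xi_x & \text{if } t\in[0,1],\\
1 & \text{if } t>1,
\end{cases}
\qquad\quad
Z^{\gb,\go}_{N,h,K}\,:=\,\bE_N\Big[\prod_{x\in V_N}w_x(\phi_x)\Big].
\end{equation}
The hard wall is the case $K=\infty$. When $\gb=0$ we write $Z_{N,h,K}$.

\subsection{Main result}

The free energy is
\begin{equation}
\label{eq:F}
\tf_K(\gb,h)\,:=\,\lim_{N\to\infty}N^{-d}\,\bbE\log Z^{\gb,\go}_{N,h,K}.
\end{equation}
In \cite{cf:GLwet} the product in \eqref{eq:Z} runs over $\{1,\dots,N\}^d$. The field vanishes at
the additional sites, so they add $O(N^{d-1})$ to $\bbE\log Z$ and the free energy is the same.
Our estimates apply to both the inferior and the superior limit in \eqref{eq:F}, so they do not
rely on the existence of the limit; for completeness we prove existence in
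Appendix~\ref{sec:fe}. The function $\tf_K(\gb,h)$ is non decreasing in $h$ and non increasing in
$K$, and the critical point is $h_c(\gb):=\inf\{h:\tf_K(\gb,h)>0\}$.

\begin{theorem}[Giacomin and Lacoin \cite{cf:GLwet}]
\label{th:main}
Let $K\in(0,\infty]$ and $\gb\in I_\bbP$. Then $\tf_K(\gb,h)=0$ for $h\le 0$ and
$\tf_K(\gb,h)>0$ for $h>0$, so that $h_c(\gb)=0$. If $\gb$ lies in the interior of $I_\bbP$
then, as $h\searrow 0$,
\begin{equation}
\label{eq:main}
\tf_K(\gb,h)\,=\,\exp\left(\Big(-\frac{\gs_d^2}{2}+o(1)\Big)\Big(\log\frac1h\Big)^2\right).
\end{equation}
\end{theorem}

The theorem is the conjunction of Proposition~\ref{th:ub}, in which one lets $h\searrow0$ and
then $L\to\infty$, and Proposition~\ref{th:lb}. From now on we write $\gs:=\gs_d$ and
$\ell:=\log(1/h)$.

\subsection{Outline of the proof of Theorem~\ref{th:main}}

The guiding picture is the one site heuristic of \cite{cf:GLwet}. If the interface lies at a
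large height $u$, then $\phi_x$ is about $e^{u/\gs^2}$ times more likely to be in $[0,1]$ than
below $0$. The reward therefore exceeds the cost of the wall once $u$ passes $\gs^2\ell+O(1)$,
and at that height a contact has probability $\exp(-\gs^2\ell^2/2+O(\ell))$.

For the upper bound (Section~\ref{sec:ub}) we follow \cite{cf:GLwet} in passing to the
homogeneous model and in using (G2) to produce the variance $v_L$. In \cite{cf:GLwet} the sites
are then decoupled by H\"older's inequality over sparse sublattices. We bound $\log Z$ by the
mean energy instead, so that sites can be examined one at a time.

For the lower bound (Section~\ref{sec:lb}) one would like to lift the field to height $u$ and
apply Jensen's inequality to \eqref{eq:Z}, as \cite{cf:GLwet} does for $\gb=0$ and $K<\infty$.
In general this fails for two reasons: $\log w_x=-\infty$ below a hard wall, and a contact earns
on average $h-\gl(\gb)$ rather than $h$. Both problems disappear if we first write the LGFF as
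the sum of a Gaussian field and an independent white noise, and integrate out the noise. The
weights remain in product form, but they become strictly positive and typically very close to
$1$. Their logarithm is then almost linear in $\xi_x$, and only $\bbE\xi=1$ matters.

Splitting a multiple of the identity off a covariance is a known device. We take it from
Bauerschmidt and Bodineau \cite{cf:BB} and from Bauerschmidt, Park and Rodriguez
\cite[Sec.~2.2]{cf:BPR}, who use it for log-Sobolev inequalities and for smoothing the Discrete
Gaussian model. A different decomposition of the LGFF, into a field of small variance and fields
supported on large boxes, is used in \cite{cf:GLcrit} for pinning without a wall. Lifting the
field at a cost of surface order is classical in entropic repulsion \cite{cf:LM}, and it is
combined with Jensen's inequality for disordered pinning in \cite{cf:CM2}.

\section{The homogeneous case and the upper bound}
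\label{sec:ub}

\begin{proposition}
\label{th:ub}
Let $K\in(0,\infty]$ and $\gb\in I_\bbP$. Then $\tf_K(\gb,h)\le 0$ for $h\le 0$. For every
$L\ge1$ we have, as $h\searrow 0$,
\[
\tf_K(\gb,h)\,\le\,\exp\left(-\tfrac12 v_L\,\ell^2+O(\ell)\right).
\]
\end{proposition}

\begin{proof}
Set $\kappa:=\min(K,1/|B_L|)$. Jensen's inequality, $\bbE\xi=1$ and monotonicity in $K$ give
\[
\bbE\log Z^{\gb,\go}_{N,h,K}\,\le\,\log Z_{N,h,K}\,\le\,\log Z_{N,h,\kappa}.
\]
For $h\le0$ the right-hand side is at most $0$. Assume now $0<h\le\kappa$. Let
\[
H_x\,:=\,h\ind_{[0,1]}(\phi_x)-\kappa\ind_{(-\infty,0)}(\phi_x),
\qquad H\,:=\,\sum_{x\in V_N}H_x,
\]
and let $\mu$ be the probability with density $e^H/Z_{N,h,\kappa}$ with respect to $\bP_N$.
Since $1/Z_{N,h,\kappa}=\mu(e^{-H})\ge e^{-\mu(H)}$, we have
\begin{equation}
\label{eq:energy}
\log Z_{N,h,\kappa}\,\le\,\sum_{x\in V_N}\mu(H_x).
\end{equation}

Take $x$ such that $B:=x+B_L\subset V_N$, and condition on the field outside $B$. By (G2), under
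$\bP_N$ the variable $\phi_x$ then has a Gaussian density $g$ with variance $v_L$ and some mean
$m$. The conditional law of the field under $\mu$ is the conditional law under $\bP_N$ tilted by
$\exp(\sum_{y\in B}H_y)$. As $|\sum_{y\in B}H_y|\le\kappa|B|\le1$, the density of the first law
with respect to the second lies in $[e^{-2},e^2]$. Hence, by \eqref{eq:ratio},
\begin{align*}
\mu\big(H_x\,\big|\,\phi_y,\ y\notin B\big)
\,&\le\, e^2h\int_0^1 g(t)\dd t-e^{-2}\kappa\int_{-1}^0 g(t)\dd t\\
&=\,\int_0^1 g(t)\left(e^2h-e^{-2}\kappa\, e^{(t-m-1/2)/v_L}\right)\dd t .
\end{align*}
The integrand is positive only if
\[
m-t\,>\,a\,:=\,v_L\log\frac{\kappa}{e^4h}-\frac12 .
\]
For small $h$ we have $a>0$, and then $g(t)\le(2\pi v_L)^{-1/2}e^{-a^2/(2v_L)}$ for every such
$t$. This bounds $\mu(H_x)$ whatever the value of $m$. The other $O(N^{d-1})$ terms in
\eqref{eq:energy} are at most $h$ each, so
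\begin{equation}
\label{eq:ub}
\tf_K(\gb,h)\,\le\,\frac{e^2h}{\sqrt{2\pi v_L}}\exp\Big(-\frac{a^2}{2v_L}\Big).
\end{equation}
Since $a=v_L\ell-O(1)$, the proof is complete.
\end{proof}

\section{The disordered case: the lower bound}
\label{sec:lb}

\begin{proposition}
\label{th:lb}
Let $K\in(0,\infty]$ and $\gb\in I_\bbP$. Then $\tf_K(\gb,h)\ge0$ for every $h$, with strict
inequality for $h>0$. If $\gb$ lies in the interior of $I_\bbP$ then, as $h\searrow0$,
\[
\tf_K(\gb,h)\,\ge\,\exp\left(-\tfrac12\gs^2\ell^2-O(\ell)\right).
\]
\end{proposition}

By monotonicity we may and do take $K=\infty$. In this section $c$ and $C$ are positive
constants that depend only on $d$, and $C$ may change from line to line.

\subsection{Reduction to one site}

Define $\tau,s>0$ by $\tau^2:=1/(8d)$ and $s^2:=\gs^2-\tau^2$. For $y\in\bbR$ let $q(y)$, $p(y)$
and $r(y)$ be the probabilities that $y+\tau\cN$ belongs to $(-\infty,0)$, to $[0,1]$ and to
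$(1,\infty)$ respectively, and set
\[
f(y)\,:=\,\bbE\log\left(r(y)+e^h\xi\,p(y)\right).
\]
The function $r$ increases to $1$. The Gaussian tail estimate and $\bbE\xi=1$ give
\begin{equation}
\label{eq:crude}
-C(1+y^2)\,\le\,\log r(y)\,\le\, f(y)\,\le\,|h| .
\end{equation}

\begin{lemma}
\label{th:onesite}
For all $h,u\in\bbR$ we have $\tf_\infty(\gb,h)\ge\bE f(u+s\cN)$.
\end{lemma}

\begin{proof}
Write $A=A_{V_N}$ and $G=G_{V_N}$. By (G1) we have $\tau^2I\le G/2$. So $\Gamma:=G-\tau^2I$
satisfies $\Gamma\ge G/2$, that is, $\Gamma^{-1}\le 2A$. We can therefore realize the LGFF as
$\phi=\psi+\tau\zeta$, where $\psi$ is centered Gaussian with covariance $\Gamma$ and the
$\zeta_x$ are IID standard Gaussian variables independent of $\psi$. Integrating out $\zeta$
gives
\[
Z^{\gb,\go}_{N,h,\infty}\,=\,\bE\Big[\prod_{x\in V_N}W_x(\psi_x)\Big],
\qquad W_x(y)\,:=\,r(y)+e^h\xi_x\,p(y)\,>\,0 .
\]
Let $\bu\in\bbR^{V_N}$ be the vector with all entries equal to $u$. The change of variables
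$\psi\mapsto\psi+\bu$ yields
\[
Z^{\gb,\go}_{N,h,\infty}\,=\,
\bE\Big[e^{-\langle\bu,\Gamma^{-1}\psi\rangle-\frac12\langle\bu,\Gamma^{-1}\bu\rangle}
\prod_{x\in V_N}W_x(u+\psi_x)\Big].
\]
Here $\frac12\langle\bu,\Gamma^{-1}\bu\rangle\le\langle\bu,A\bu\rangle=2d(N-1)^{d-1}u^2$. We
apply Jensen's inequality, recall that $\psi$ is centered, and average over the disorder:
\[
\bbE\log Z^{\gb,\go}_{N,h,\infty}\,\ge\,\sum_{x\in V_N}\bE f(u+\psi_x)\,-\,2dN^{d-1}u^2 .
\]
The variance of $\psi_x$ is $G(x,x)-\tau^2$. By (G3) it belongs to $[3\tau^2,s^2]$, and it is at
least $v_L-\tau^2$ for all but $O(N^{d-1})$ sites. By \eqref{eq:crude} the map
$v\mapsto\bE f(u+\sqrt v\,\cN)$ is continuous on $[3\tau^2,s^2]$. We conclude by dividing by
$N^d$ and letting $N\to\infty$, then $L\to\infty$.
\end{proof}

\subsection{The one site estimate}

The disorder enters only through the function
\[
\eta(\gep)\,:=\,1-\gep^{-1}\,\bbE\log(1+\gep\xi),\qquad\gep>0 .
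\]
Since $t^{-1}\log(1+t)$ increases to $1$ as $t\searrow0$, monotone convergence shows that
$\eta(\gep)$ decreases to $0$ as $\gep\searrow0$. Moreover $\log(1+t)\ge t-t^\gamma$ for $t\ge0$
and $\gamma\in(1,2]$, so
\begin{equation}
\label{eq:eta}
\eta(\gep)\,\le\,\gep^{\gamma-1}\,\bbE[\xi^\gamma].
\end{equation}
We also set $R(u):=\bP(u+\gs\cN\le1)$. Integrating the density of $u+\gs\cN$ over $[0,1]$ we get
\begin{equation}
\label{eq:R}
R(u)\,\ge\,(2\pi\gs^2)^{-1/2}\,e^{-u^2/(2\gs^2)}\qquad\text{for }u\ge1 .
\end{equation}

\begin{lemma}
\label{th:estimate}
There are $c,C_0,u_0>0$, depending only on $d$, such that for $h\in(0,1]$ and $u\ge u_0$
\begin{equation}
\label{eq:estimate}
\bE f(u+s\cN)\,\ge\,\Big(h-C_0\,e^{-u/\gs^2}-3\eta\big(e^{-cu^2}\big)\Big)R(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y:=u+s\cN$, and write $p,q,r$ for $p(Y),q(Y),r(Y)$. We compare $f(Y)$ with its
linearization
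\[
T\,:=\,(e^h-1)p-q\,=\,(e^h-1)(p+q)-e^hq .
\]
Because $s^2+\tau^2=\gs^2$, we have $\bE[p+q]=R(u)$ and $\bE q=\bP(u+\gs\cN<0)$. Integrating
\eqref{eq:ratio} over $t\le1$ gives $\bE q\le e^{(1/2-u)/\gs^2}R(u)$. Therefore
\begin{equation}
\label{eq:linear}
\bE T\,\ge\,\big(h-Ce^{-u/\gs^2}\big)R(u).
\end{equation}
Since $s<\gs$, we can fix $\theta\in(0,1)$ such that $b:=(1-\theta)/s>1/\gs$. Put
$c:=\theta^2/(4\tau^2)$ and $\gep:=e^{-cu^2}$. In what follows $u$ is large.

\smallskip
\emph{On the event $\{Y\ge\theta u\}$} we have
$e^h(p+q)\le e^{1-(\theta u-1)^2/(2\tau^2)}\le\gep\le1/2$. We use
$r+e^h\xi p\ge r(1+e^h\xi p)$, the bound $\log(1-t)\ge-t-t^2$ for $t\in[0,1/2]$, and the
monotonicity of $\eta$:
\begin{equation}
\label{eq:good}
\begin{split}
f(Y)\,&\ge\,\log(1-p-q)+\bbE\log(1+e^hp\,\xi)\\
&\ge\,-(1+\gep)(p+q)+(1-\eta(\gep))\,e^hp
\ \ge\ T-(\gep+3\eta(\gep))(p+q).
\end{split}
\end{equation}

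\emph{On the complementary event $\{\cN<-bu\}$} we use $T\le2$ and
$f(Y)\ge\log r(s\cN)\ge-C(1+\cN^2)$, which follows from \eqref{eq:crude}. They give
\begin{equation}
\label{eq:bad}
\bE\big[T-f(Y);\,\cN<-bu\big]\,\le\,C\,\bE\big[1+\cN^2;\,\cN<-bu\big]
\,\le\,Cu\,e^{-b^2u^2/2}\,\le\,e^{-u/\gs^2}R(u),
\end{equation}
where the last step uses $b>1/\gs$ and \eqref{eq:R}.

\smallskip
By \eqref{eq:good} and \eqref{eq:bad},
$\bE f(Y)\ge\bE T-(\gep+3\eta(\gep)+e^{-u/\gs^2})R(u)$. Since $\gep\le e^{-u/\gs^2}$ for large
$u$, the claim follows from \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:lb}]
By Lemma~\ref{th:onesite} and \eqref{eq:crude}, $\tf_\infty(\gb,h)\ge\bE\log r(u+s\cN)$, and the
right-hand side increases to $0$ as $u\to\infty$. Hence $\tf_\infty(\gb,h)\ge0$ for every $h$.

For fixed $h\in(0,1]$ the factor multiplying $R(u)$ in \eqref{eq:estimate} tends to $h$ as
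$u\to\infty$. So Lemma~\ref{th:onesite} gives $\tf_\infty(\gb,h)>0$, and this extends to $h>1$
by monotonicity.

Finally, if $\gb$ is in the interior of $I_\bbP$, then $\bbE[\xi^\gamma]<\infty$ for some
$\gamma\in(1,2]$. By \eqref{eq:eta}, $3\eta(e^{-cu^2})\le e^{-u/\gs^2}$ for large $u$. Choose
\[
u\,=\,\gs^2\log\frac{2(C_0+1)}{h}\,=\,\gs^2\ell+O(1).
\]
For small $h$ the two lemmas and \eqref{eq:R} then give
\[
\tf_\infty(\gb,h)\,\ge\,\frac h2\,R(u)\,\ge\,\exp\left(-\tfrac12\gs^2\ell^2-O(\ell)\right).
\qedhere
\]
\end{proof}

\begin{rem}
The proof also gives a rate in \eqref{eq:main}. The bound \eqref{eq:ub} holds whenever
$0<h\le\kappa$ and $a>0$, so for small $h$ we may take $L=\lceil\ell\rceil$. With the standard
Green function estimate $\gs^2-v_L=O(L^{2-d})$ we obtain, for $\gb$ in the interior of $I_\bbP$,
\[
-O(\ell)\,\le\,\log\tf_K(\gb,h)+\tfrac12\gs^2\ell^2\,\le\,O(\ell\log\ell).
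\]
\end{rem}

\appendix

\section{Free energy: existence}
\label{sec:fe}

The existence of the limit \eqref{eq:F} is known \cite[App.~A]{cf:GLwet}. Here is a direct
argument of the usual super-additive type. For $K\in[0,\infty]$ and finite $V$ let
\[
\Xi_V\,:=\,\int_{\bbR^V}e^{-\frac12\langle\phi,A_V\phi\rangle}\prod_{x\in V}w_x(\phi_x)\dd\phi,
\qquad \Xi_\emptyset:=1,
\]
and let $\Xi^0_V$ be the same quantity for $K=h=\gb=0$. Then
$Z^{\gb,\go}_{N,h,K}=\Xi_{V_N}/\Xi^0_{V_N}$, so it suffices to show that
$N^{-d}\bbE\log\Xi_{V_N}$ has a finite limit.

Adding a site $x$ to $V$ multiplies the integrand by $\int e^{-d\,t^2+St}w_x(t)\dd t$, where
$S=\sum_{y\in V,\,y\sim x}\phi_y$. If $S\ge0$, this factor is at least $e^{-4d}$, by restricting
to $t\in(1,2)$. If $S<0$, it is at least $e^{-d-K}$, by restricting to $t\in(-1,0)$; when
$K=\infty$ the integrand vanishes for $S<0$ and this case can be ignored. Hence there is
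$c_K>0$ such that $c_K^{-|V|}\Xi_V$ is non decreasing in $V$. This quantity also factorizes over
disjoint sets that are not joined by an edge, and $V_N$ contains $\lfloor N/M\rfloor^d$ such
translates of $V_M$. So $a_N:=\bbE\log(c_K^{-|V_N|}\Xi_{V_N})$ is non negative and satisfies
$a_N\ge\lfloor N/M\rfloor^da_M$, which implies $N^{-d}a_N\to\sup_M M^{-d}a_M$. The supremum is
finite because $\bbE\,\Xi_V\le e^{|h||V|}\Xi^0_V$ and, by Hadamard's inequality and (G3),
$\Xi^0_V=\det(2\pi G_V)^{1/2}\le(2\pi\gs^2)^{|V|/2}$.

\end{document}
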